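\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\meas}{meas}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\SL}{\mathrm{SL}}

\title{Counting the zeros of false theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raghava proved a radial transformation formula for the false theta function
$D(q)=1-3q-5q^3+7q^6+\cdots$, showed that $D$ has exactly one zero in $|q|\le\frac12$, and asked
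whether it has infinitely many zeros in the unit disc. We prove that the number of zeros in
$|q|\le r$ is asymptotic to $\frac{3}{4(1-r)}$, with a power-saving error. More generally, let $f$ be
periodic and $\nu>-\frac12$. Unless $\sum_{m\ge1}f(m)m^\nu e^{2\pi im^2\tau}$ comes from a classical theta
series, its zeros equidistribute near the real axis with hyperbolic density $(2\nu+1)/8\pi$. For
$\nu>0$ this holds above height $y$ over all intervals much longer than $\sqrt{y\log(1/y)}$, and this
scale is optimal for $D$. The proof rests on a version of the transformation formula that is uniform
over all cusps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
Put
\[
N_n(q)=\sum_{j\ge0}(-1)^{j(j+1)/2}(2j+1)^{2n+1}q^{j(j+1)/2},\qquad D=N_0 .
\]
Raghava \cite[Theorem 3.1]{R} proved an exact transformation formula for $N_n$ along the radius
ending at $-\zeta$, where $\zeta$ is a root of unity of even order. It is a series of derivatives of
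the Dawson integral. He also proved that $D$ has exactly one zero in $|q|\le\frac12$, and no other
zero in $(-1,1)$ \cite[Theorem 7.4]{R}. He left open whether $D$ has infinitely many zeros in the
unit disc \cite[Section 9]{R}.

The modular properties of such series are studied in \cite{LZ,Z,BN,GO}. For arbitrary periodic
coefficients and nonnegative integer exponents, Han, Li, Sauzin and Sun \cite{HLSS} give exact
decompositions and nontangential asymptotics at each fixed rational point. Work on the zeros of the
two-variable partial theta function, such as \cite{So,Ko}, mainly concerns the other variable. Van
Ittersum and Ringeling count critical points of modular forms \cite{IR1} and zeros of odd weight
Eisenstein series \cite{IR2}. We know of no earlier asymptotic count of the zeros of a false theta
function in the $q$-disc.

\subsection*{New results}
Write $\e(t)=e^{2\pi it}$, and let $\HH$ be the upper half-plane. Let $f\colon\Z\to\C$ be periodic, let
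$\nu>-\frac12$ be real, and put
\[
F_\mu(\tau)=\sum_{m\ge1}f(m)\,m^\mu\,\e(m^2\tau),\qquad F=F_\nu,\qquad k=\nu+\tfrac12 .
\]
For a sequence $g$ put $g^*(m)=g(m)-e^{i\pi\nu}g(-m)$. We call $F$ \emph{false} if $f^*\not\equiv0$.
For $\nu\notin\Z$ this just means $f\not\equiv0$. For $\nu\in\Z$ it excludes the case
$f(-m)=(-1)^\nu f(m)$, in which $F$ is, up to an additive constant, a classical theta series or a
derivative of one.

For $z\in\C$ and an interval $I$, let $\N_z(I,y)$ be the number of solutions of $F(\tau)=z$ with
$\re\tau\in I$ and $\im\tau\ge y$, counted with multiplicity. Put
\[
E(y)=\begin{cases}\sqrt{y\log(1/y)}&(\nu>0),\\ y^{k}\log(1/y)&(-\frac12<\nu\le0).\end{cases}
\]

\begin{theorem}\label{main}
Let $F$ be false. There is $\delta=\delta(f,\nu)\in(0,1)$ such that for every $z\in\C$, every
$0<y\le\frac12$ and every interval $I$ of length $\ell\le1$,
\[
\N_z(I,y)=\frac{k}{4\pi}\,\frac{\ell}{y}
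+O_{f,\nu,z}\Bigl(\frac{\ell^{1-\delta}E(y)^\delta+E(y)}{y}\Bigr).
\]
In particular $\N_z(I,y)\sim k\ell/(4\pi y)$ whenever $\ell/E(y)\to\infty$.
\end{theorem}

\begin{corollary}\label{disc}
For every $n\ge0$ there is $\delta'>0$ such that the number of zeros of $N_n$ in $|q|\le r$ is
\[
\frac{n+\frac34}{1-r}+O\bigl((1-r)^{-1+\delta'}\bigr)\qquad(r\to1^-).
\]
Their arguments become equidistributed, so every point of the unit circle is a limit of zeros.
The same holds for Rogers' series $\sum_{j\ge0}(-1)^jq^{j(j+1)/2}$ with constant $\frac14$, and for
Zagier's series $\sum_{m\ge1}\bigl(\frac{12}m\bigr)m\,q^{(m^2-1)/24}$ with constant $\frac34$.
\end{corollary}

The case $n=0$ answers Raghava's question. The hypothesis that $F$ is false cannot be dropped,
since Jacobi's series $\sum_j(-1)^j(2j+1)q^{j(j+1)/2}=\prod_m(1-q^m)^3$ has no zeros. For
$\nu<-\frac12$ the coefficients are square summable, and the Blaschke condition allows only
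$o(1/y)$ zeros.

\begin{theorem}\label{jets}
If $F$ is false, there are $J\ge1$ and $c_0>0$ such that
\[
\max_{1\le j\le J}|F^{(j)}(\tau)|\ge c_0\qquad(0<\im\tau\le1).
\]
\end{theorem}

Thus the zeros have bounded multiplicity. In particular Raghava's quotient $N_1/D=1+8qD'/D$ has
$\asymp(1-r)^{-1}$ poles in $|q|\le r$ as $r\to1^-$.

The last theorem shows that the range $\ell/E(y)\to\infty$ is best possible for the series $N_n$.
Let $S_{2n+1}=1,11,361,\dots$ be the Springer numbers of odd index.

\begin{theorem}\label{sharp}
Fix $n\ge0$. For every large integer $p$, the function $N_n$ has a simple zero at
$q=\exp\bigl(\pi i/(16s_p)\bigr)$, where
\[
s_p=p+\frac n2+\frac18-\frac{i}{2\pi}\log\frac{(16p)^{2n+3/2}}{S_{2n+1}}+o(1).
\]
For $F(\tau)=\e(\tau)N_n(\e(8\tau))$ we have $\N_0((0,\sqrt y\,],y)\gg E(y)/y$ as $y\to0$. There is no
constant $A$ such that $\N_0(I,y)\sim k\ell/(4\pi y)$ holds uniformly for $AE(y)\le\ell\le1$.
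\end{theorem}

\subsection*{Method}
Theorem~\ref{transf} extends the Dawson formula of \cite{R} to all $\tau\in\HH$, all cusps, all periodic
$f$ and all positive real exponents. As in \cite{R}, the identity itself is Poisson summation. What we
add is an expansion that is uniform in the cusp and valid for tangential approach, and a matching
\emph{lower} bound (Section~\ref{s:lower}). This controls the set where $F-z$ is small
(Section~\ref{s:small}).

We then average $\log|F-z|$ along horocycles. The study of theta sums on horocycles goes back to
Jurkat and van Horne \cite{JvH} and Marklof \cite{M}; their limit theorems do not by themselves control
the singularity of the logarithm. Green's formula finally gives the count. The constants $J$ and
$\delta$ come from a compactness argument, and we do not make them explicit.

Throughout, $F$ is false and complex powers are principal. Implied constants may depend on $f$,
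$\nu$, $z$ and on fixed exponents such as $\mu$ and $j$.

\section{A transformation formula uniform in the cusp}

Fix an even period $M$ of $f$, and put $P=2M^2$ and $\lambda=\pi/(2M^2)$. Let $\|g\|$ denote the root
mean square of a sequence $g$ of periodic modulus. Let $\K$ be the set of sequences
\[
b(r)=\e(\alpha r^2)\beta(r)\qquad(r\in\Z),
\]
where $\alpha\in\R/\Z$, the sequence $\beta$ has period $P$, and
\[
\|\beta\|=M^{-1/2}\|f\|,\qquad\|\beta^*\|=M^{-1/2}\|f^*\|>0 .
\]
The set $\K$ is uniformly bounded, and it is compact for pointwise convergence.

\begin{lemma}\label{gauss}
For coprime integers $a$ and $c\ge1$, the set $\K$ contains the sequence
\[
b_{a,c}(r)=\frac1{M\sqrt c}\sum_{m\bmod Mc}f(m)\,\e\Bigl(\frac{am^2}{c}+\frac{mr}{Mc}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $b=b_{a,c}$ and choose $t$ with $at\equiv1\pmod c$. Replacing $m$ by $m+Mt$ gives
$b(r)=\e(t(r+M^2)/c)\,b(r+P)$. Hence $\beta(r)=\e(tr^2/(4M^2c))\,b(r)$ has period $P$.
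Parseval's identity modulo $Mc$ gives $\|\beta\|=\|b\|=M^{-1/2}\|f\|$. The linear map $f\mapsto\beta$
commutes with the reflection $m\mapsto-m$, so it takes $f^*$ to $\beta^*$. This gives the second norm.
\end{proof}

For $\mu>0$, $\xi\in\R$ and $w\in\HH$ put
\[
\Phi_\mu(\xi;w)=\int_0^\infty t^\mu\,\e(wt^2-\xi t)\,dt .
\]
Then $\overline{\Phi_\mu(\xi;w)}=\Phi_\mu(-\xi;-\bar w)$.

\begin{lemma}\label{kernel}
If $\re w\ge0$, $\xi\ne0$ and $|w|/\xi^2$ is bounded, then
\begin{align*}
\Phi_\mu(\xi;w)={}&\frac{\Gamma(\mu+1)}{(2\pi i\xi)^{\mu+1}}\Bigl(1+O\Bigl(\frac{|w|}{\xi^2}\Bigr)\Bigr)\\
&+\mathbf 1_{\xi>0}\,(-2iw)^{-1/2}\Bigl(\frac{\xi}{2w}\Bigr)^{\mu}\e\Bigl(-\frac{\xi^2}{4w}\Bigr)
\Bigl(1+O\Bigl(\frac{|w|^{1/2}}{\xi}\Bigr)\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Let $\omega=e^{i\pi/8}$. Since $0<\arg w\le\pi/2$, we may rotate the path to $\omega\R_+$. On the whole
line $\omega\R$ we have
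\[
|\e(wt^2)|\le e^{-\sqrt2\pi|w||t|^2},\qquad|\e(wt^2)-1|\le2\pi|w||t|^2 .
\]
If $\xi<0$, then $|\e(-\xi t)|=e^{-2\pi|\xi t|\sin(\pi/8)}$ on $\omega\R_+$. Replacing $\e(wt^2)$ by $1$
gives a gamma integral and the stated error.

If $\xi>0$, write the integral as the integral over the ray $\arg t=-7\pi/8$ plus the integral over
the line $\omega\R$. The ray gives the first term, exactly as before. The point $t_0=\xi/(2w)$ has
argument in $[-\pi/2,0)$, so it lies in the half-plane $-7\pi/8<\arg t<\pi/8$, where $t^\mu$ is
holomorphic. Shifting the line to pass through $t_0$ gives
\[
\e\Bigl(-\frac{\xi^2}{4w}\Bigr)\int_{\omega\R}(t_0+s)^\mu\,\e(ws^2)\,ds .
\]
Here $|t_0+s|\ge|t_0|\sin(\pi/8)$, so $(t_0+s)^\mu/t_0^\mu-1\ll|s/t_0|(1+|s/t_0|)^\mu$. The second term
now follows from $\int_{\omega\R}\e(ws^2)\,ds=(-2iw)^{-1/2}$ and $|w|^{-1/2}/|t_0|=2|w|^{1/2}/\xi$.
\end{proof}

By the lemma and conjugation, $\Phi_\mu(\xi;w)\ll(1+|\xi|)^{-\mu-1}$ locally uniformly in $w\in\HH$.
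Therefore
\[
H_\mu(w;b)=\sum_{r\in\Z}b(r)\,\Phi_\mu(r/M;w)
\]
converges absolutely, is continuous on $\HH\times\K$, and is holomorphic in $w$, with
$\partial_wH_\mu=2\pi iH_{\mu+2}$. The map $b\mapsto\tilde b$, where $\tilde b(r)=\overline{b(-r)}$,
preserves $\K$, because $(\tilde\beta)^*=-e^{i\pi\nu}\overline{\beta^*}$. Moreover
\begin{equation}\label{sym}
\overline{H_\mu(w;b)}=H_\mu(-\bar w;\tilde b).
\end{equation}

We work in the region
\[
\Omega=\{w=u+iv\in\HH:\ u^2\le v\le1\},\qquad Y=\im(-1/w)=v/|w|^2 .
\]
On $\Omega$ we have $|w|^2\le2v$ and $\frac12\le Y\le1/v$. For $w\in\Omega$ and $b\in\K$ put
\[
\rho=\max_{1\le r\le P}|b(r)|e^{-\lambda r^2Y},\qquad
h_r=\rho^{-1}b(r)\,\e\Bigl(-\frac{r^2}{4M^2w}\Bigr)\quad(r\ge1).
\]
Then $e^{-\lambda P^2Y}\ll\rho\ll1$. Since $|b|$ has period $P$ and $Y\ge\frac12$, comparing $r$ with
its residue in $[1,P]$ shows that $h=(h_r)$ lies in the compact set
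\[
\mathcal H=\Bigl\{h:\ |h_r|\le e^{\lambda(P^2-r^2)/2}\text{ for all }r\ge1,\ \ \max_{r\le P}|h_r|=1\Bigr\}.
\]

\begin{theorem}\label{transf}
Let $\mu>0$.
\begin{enumerate}
\item For all coprime $a$ and $c\ge1$ and all $w\in\HH$,
\[
F_\mu\Bigl(\frac ac+\frac w{c^2}\Bigr)=c^{\mu+1/2}H_\mu(w;b_{a,c}).
\]
\item Uniformly for $b\in\K$ and $w\in\Omega$ with $\re w\ge0$,
\[
H_\mu(w;b)=Z_\mu+B_\mu(b)+V_\mu+O(|w|),
\]
where
\begin{gather*}
Z_\mu=\frac{b(0)\,\Gamma(\frac{\mu+1}2)}{2(-2\pi iw)^{(\mu+1)/2}},\qquad
B_\mu(b)=\Gamma(\mu+1)\sum_{r\ne0}\frac{b(r)}{(2\pi ir/M)^{\mu+1}},\\
V_\mu=\frac{\rho\,\bigl(A_\mu(h)+O(|w|^{1/2})\bigr)}{(-2iw)^{1/2}(2Mw)^{\mu}},\qquad
A_\mu(h)=\sum_{r\ge1}h_rr^\mu .
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
The sequence $f(m)\e(am^2/c)$ has period $Mc$. Apply Poisson summation in each residue class modulo
$Mc$ to the continuous function $\mathbf 1_{t>0}\,t^\mu\e(wt^2/c^2)$. This is permitted, since the
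function and its Fourier transform are both $O((1+|t|)^{-1-\mu})$. The transform at $r/(Mc)$ is
$c^{\mu+1}\Phi_\mu(r/M;w)$, which gives (1). In (2), $Z_\mu$ is the term $r=0$. The rest is
Lemma~\ref{kernel} summed over $\xi=r/M$.
\end{proof}

For $c=1$, even $f$, odd integral $\mu$ and purely imaginary $w$, pairing $r$ with $-r$ in (1) gives
a series of derivatives of the Dawson integral, as in \cite[Theorem 3.1]{R}.

\section{Lower bounds}\label{s:lower}

In this section a subscript $j\ge1$ on $H,Z,B,V,A$ stands for the exponent $\mu=\nu+2j>1$. The terms
$B_j$, $Z_j$, $V_j$ may cancel for a given $j$. But as $j$ varies they scale like $1$, $|w|^{-j}$ and
$|w|^{-2j}$, so they cannot cancel for many $j$ at once.

We use the following principle three times. If a sequence of continuous functions on a compact space
has no common zero, then the maximum of the moduli of finitely many of them has a positive lower bound.

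\begin{proposition}\label{key}
There are $J$ and $c_0>0$ such that $\max_{1\le j\le J}|H_j(w;b)|\ge c_0$ on $\Omega\times\K$.
\end{proposition}

\begin{proof}
By \eqref{sym} we may assume $\re w\ge0$.

\emph{Step 1.} Pairing $r$ with $-r$ shows that $B_j(b)$ is a nonzero constant times
$\sum_{r\ge1}b^*(r)r^{-\nu-2j-1}$. Now $b^*(r)=\e(\alpha r^2)\beta^*(r)$, and $\beta^*$ is periodic and not
identically zero. So there is a least $r\ge1$ with $b^*(r)\ne0$, and its term dominates as
$j\to\infty$. Thus the $B_j$ have no common zero on $\K$, and there are $J_0$ and $c_1>0$ with
\begin{equation}\label{Blow}
\max_{1\le j\le J_0}|B_j(b)|\ge c_1\qquad(b\in\K).
\end{equation}

\emph{Step 2.} The functions $A_j$ with $j\ge J_0+2$ have no common zero on $\mathcal H$. Indeed, at a
common zero $h$ the function $\sum_rh_rr^{\nu+2J_0+4}e^{r^2s}$, holomorphic for $\re s<\lambda/2$, would
vanish to infinite order at $s=0$. It would then vanish identically, forcing $h=0$. Hence
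$\max_{J_0+2\le j\le J_1}|A_j|\gg1$ on $\mathcal H$ for some $J_1$.

Put $\eps=|w|$, $s_0=|b(0)|\eps^{-(\nu+1)/2}$ and $s_1=\rho\,\eps^{-k}$. For $j\le J_1$,
\begin{equation}\label{sizes}
|Z_j|\asymp s_0\eps^{-j},\qquad B_j\ll1,\qquad V_j\ll s_1\eps^{-2j}.
\end{equation}
If $\eps$ is small enough, there is also an index $j_0$, depending on $w$ and $b$, with
\begin{equation}\label{Vlow}
J_0+2\le j_0\le J_1,\qquad|V_{j_0}|\gg s_1\eps^{-2j_0}.
\end{equation}

\emph{Step 3.} Let $\eps$ be small. We may assume $|H_j|\le1$ for all $j\le J_1$, since otherwise we
already have a lower bound. Taking $j=j_0$ gives $s_1\eps^{-2j_0}\ll1+s_0\eps^{-j_0}$. For
$j\le J_0+1$ we have $j_0-j\ge1$, and therefore
\begin{equation}\label{Vsmall}
V_j\ll\eps^{2(j_0-j)}(1+s_0\eps^{-j_0})\ll\eps\,(1+s_0\eps^{-j}).
\end{equation}
Now $|H_{J_0+1}|\le1$ gives $s_0\eps^{-J_0-1}\ll1+\eps\cdot s_0\eps^{-J_0-1}$, so
$s_0\eps^{-J_0-1}\ll1$. By \eqref{sizes} and \eqref{Vsmall}, $Z_j$ and $V_j$ are $O(\eps)$ for all
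$j\le J_0$. Thus $H_j=B_j+O(\eps)$ for these $j$. By \eqref{Blow} there is $\eps_0>0$ such that
\begin{equation}\label{smallw}
\max_{1\le j\le J_1}|H_j(w;b)|\ge\min(1,c_1/2)\qquad(w\in\Omega,\ |w|\le\eps_0,\ b\in\K).
\end{equation}

\emph{Step 4.} The set $\{w\in\Omega:|w|\ge\eps_0\}$ is a compact subset of $\HH$. If all $H_j$
vanished at some $(w,b)$, then $\partial_wH_j=2\pi iH_{j+1}$ would show that every $H_j(\cdot\,;b)$
vanishes identically. This contradicts \eqref{smallw}. The compactness principle completes the
proof, with some $J\ge J_1$.
\end{proof}

Let $\tau=x+iy$ with $0<y\le1$. Call a reduced fraction $a/c$ an \emph{approximant} of $\tau$ if
$1\le c\le y^{-1/2}$ and $|cx-a|\le y^{1/2}$. One exists by Dirichlet's theorem. For an approximant,
$w=c^2(\tau-a/c)$ lies in $\Omega$, with
\[
v=c^2y,\qquad Y=y/|c\tau-a|^2 .
\]
Theorem~\ref{transf}(1) gives
\begin{equation}\label{deriv}
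F^{(j)}(\tau)=(2\pi i)^jc^{k+2j}H_j(w;b_{a,c}).
\end{equation}
Together with Proposition~\ref{key}, \emph{this proves Theorem~\ref{jets}}.

For short intervals we need a scaled refinement. Put
\[
X_j(\tau)=y^{k/2+j}F^{(j)}(\tau),\qquad L=1+\log(1/v),\qquad d=\min(Y,L)\ge\tfrac12 .
\]
We call $d$ the \emph{depth} of the approximant.

\begin{proposition}\label{depth}
There is $C>0$ such that, if $\tau$ has an approximant of depth $d$, then
\[
\max_{1\le j\le J}|X_j(\tau)|\ge e^{-Cd},\qquad\max_{1\le j\le J+1}|X_j(\tau)|\le e^{Cd}.
\]
\end{proposition}

\begin{proof}
By \eqref{deriv}, $|X_j|=(2\pi)^jv^{k/2+j}|H_j|$. Again we may assume $\re w\ge0$. Since $d\ge\frac12$,
constant factors can be absorbed into $e^{\pm Cd}$.

Theorem~\ref{transf}(2) gives $H_j\ll|w|^{-k-2j}$, so $X_j\ll Y^{k/2+j}$. Since $Y\le1/v$ we have
$Y\le e^d$, and the upper bound follows.

Let $c_2>0$ be a small constant. If $Y>c_2L$, then $L\ll d$, and Proposition~\ref{key} gives
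$\max_{j\le J}|X_j|\gg v^{k/2+J}\ge e^{-O(d)}$.

Suppose that $Y\le c_2L$, so that $d=Y$. For small $c_2$ we have $\rho\gg e^{-\lambda P^2Y}\gg v^{1/8}$.
Also $L\ge1/(2c_2)$, so $v$ and $|w|$ are as small as we please. Take $j_0$ from \eqref{Vlow} and put
$\mu=\nu+2j_0>1$. Then $|V_{j_0}|\gg\rho|w|^{-\mu-1/2}$, whereas the other terms of $H_{j_0}$ are
\[
\ll|w|^{-(\mu+1)/2}\ll v^{1/4}|w|^{-\mu-1/2}.
\]
So $V_{j_0}$ dominates, and $|X_{j_0}|\gg\rho\,Y^{k/2+j_0}\gg e^{-\lambda P^2d}$.
\end{proof}

\section{Small values}\label{s:small}

\begin{lemma}\label{farey}
Let $I$ have length $\ell$, and let $0<\vartheta\le\ell$ and $Q>0$. There are $O(\ell Q^2+1)$ reduced
fractions $a/c$ with $1\le c\le Q$ such that $|cx-a|\le\vartheta$ for some $x\in I$. The set of all
such $x$ has measure $O(\vartheta(\ell Q+1))$.
\end{lemma}

\begin{proof}
The fractions lie in an interval of length $3\ell$, and those with $c\le K$ are $K^{-2}$-separated.
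This gives the count. The fractions with $K\le c<2K$ contribute measure
$O((\ell K^2+1)\vartheta/K)$. Sum over $K=1,2,4,\ldots\le Q$.
\end{proof}

Put $X(\tau)=y^{k/2}(F(\tau)-z)$.

\begin{proposition}\label{small}
There is $C_1>0$ such that for $0<y\le\frac12$, $\sqrt y\le\ell\le1$ and $T\ge1$,
\[
\meas\{x\in I:|X(x+iy)|\le e^{-C_1T}\}\ll\ell e^{-T/2}+\sqrt{y/T}\;\mathbf 1_{T\le1+\log(1/y)} .
\]
Consequently, for $0<\eps\le1$,
\begin{equation}\label{logtail}
\int_I\log^+\frac{\eps}{|X(x+iy)|}\,dx\ll\ell\,\eps^{1/(2C_1)}+\sqrt{y\log(1/y)} .
\end{equation}
\end{proposition}

\begin{proof}
Call $x$ \emph{bad} if $x+iy$ has an approximant of depth greater than $T$. Such an approximant
satisfies
\[
c<e^{(1-T)/2}y^{-1/2},\qquad|cx-a|<\sqrt{y/T}.
\]
So there are no bad points if $T>1+\log(1/y)$. In general, Lemma~\ref{farey} shows that the bad points
in $I$ have measure $O(\ell e^{-T/2}+\sqrt{y/T})$. Each fraction contributes one interval of bad
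points, so the remaining points of $I$ form $O(\ell/y)$ intervals. On these,
Proposition~\ref{depth} holds with $T$ in place of $d$.

Use the variable $s=x/y$, so that $\partial_s^jX=X_j$ for $j\ge1$. Cut the remaining intervals into
$O(e^{2CT}\ell/y)$ pieces of $s$-length at most $\frac12e^{-2CT}$. On each piece every $X_j$ with
$1\le j\le J$ varies by at most $\frac12e^{-CT}$. Hence there are $1\le j\le J$ and $\theta\in\R$ with
$\re(e^{i\theta}X_j)\ge\frac12e^{-CT}$ throughout the piece.

Recall the sublevel set estimate \cite{CCW}: if a real function $g$ satisfies $|g^{(j)}|\ge\Lambda$ on
an interval, then $\meas\{|g|\le\eta\}\ll_j(\eta/\Lambda)^{1/j}$. Apply it to $g=\re(e^{i\theta}X)$ with
$C_1=C+J(2C+1)$. Each piece contributes $x$-measure $O(ye^{-(2C+1)T})$, for a total of
$O(\ell e^{-T})$. This proves the first bound.

The integral in \eqref{logtail} equals $\int_{\log(1/\eps)}^\infty\meas\{x\in I:|X|\le e^{-t}\}\,dt$.
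Use the trivial bound $\ell$ for $t<C_1$ and the first bound for $t\ge C_1$.
\end{proof}

\section{The mean of the logarithm along horocycles}

Let $G=\SL_2(\R)$, $n_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and
$a_y=\operatorname{diag}(y^{1/2},y^{-1/2})$. Put $\hgt(g)=\max_{\gamma\in\SL_2(\Z)}\im(\gamma gi)$. Let
$\Gamma\subset\SL_2(\Z)$ be a congruence subgroup, and let $\int\Psi$ denote the integral for the
invariant probability measure on $\Gamma\backslash G$. Let $\|\Psi\|_s$ be the $C^s$ norm defined by a
basis of left-invariant vector fields. Exponential mixing of the geodesic flow
(\cite{Ra}, \cite[\S2.4]{KM}) provides $s\ge1$ and $\theta>0$ such that
\begin{equation}\label{mix}
\int\Psi(\,\cdot\,a_t)\,\Xi=\int\Psi\int\Xi+O\bigl(t^\theta\|\Psi\|_s\|\Xi\|_s\bigr)\qquad(0<t\le1).
\end{equation}

We write $\langle\,\cdot\,\rangle_I$ for the average over $x\in I$. The letter $A$ denotes a constant
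that may change from line to line. The next lemma is a crude form of results of Str\"ombergsson
\cite{S1,S2}. We include a proof, by Margulis's thickening argument, because our $\Gamma$ need not
contain $-1$.

\begin{lemma}\label{equi}
There is $\delta_0>0$ such that for $y>0$, $0<\ell\le1$ and smooth $\Psi$ on $\Gamma\backslash G$,
\[
\langle\Psi(n_xa_y)\rangle_I=\int\Psi+O\bigl((y/\ell^2)^{\delta_0}\|\Psi\|_s\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $t=\sqrt y/\ell\le1$ and $\|\Psi\|_s=1$. Fix a smooth probability density $\psi$
supported in $[0,1]$. Let $\xi$ be the density on $G$ of the product $n_up$, where $u$ has density
$\psi$ and $p$ is distributed by a smooth bump of radius $\eta\le1$ about the identity in the lower
triangular group. Then $\|\xi\|_s\ll\eta^{-A}$.

For $g\in G$ put $\Xi(g')=\sum_{\gamma\in\Gamma}\xi(g^{-1}\gamma g')$. This sum has $O(\hgt(g))$ nonzero
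terms, so $\|\Xi\|_s\ll\hgt(g)\eta^{-A}$. The element $a_t^{-1}pa_t$ is within $O(\eta)$ of the identity.
Unfolding \eqref{mix} therefore gives
\begin{equation}\label{local}
\int\psi(u)\Psi(gn_ua_t)\,du-\int\Psi\ll\eta+\hgt(g)\eta^{-A}t^\theta\ll\hgt(g)\,t^{\theta'},
\end{equation}
where $\theta'=\theta/(A+1)$ and we chose $\eta=t^{\theta'}$.

Take $g=n_xa_{y'}$ with $y'=y/t=\ell^2t\le1$, so that $gn_ua_t=n_{x+uy'}a_y$. The average over
$x\in I$ of the first integral in \eqref{local} is $\langle\Psi(n_xa_y)\rangle_I+O(t)$. Put
$R=t^{-\theta'/2}$. If $\hgt(g)>R$, then $1\le c<(Ry')^{-1/2}$ and $|cx-a|<(y'/R)^{1/2}$ for some reduced
$a/c$. By Lemma~\ref{farey} such $x$ form a proportion $O(R^{-1}+t^{1/2})$ of $I$. Use the trivial
bound for these $x$ and \eqref{local} for the others.
\end{proof}

Fix $y_0>0$ so small that $\sqrt y\le E(y)\le\frac12$ for $0<y\le3y_0$.

\begin{proposition}\label{mean}
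There are $C_F\in\R$ and $\delta_2\in(0,1)$, depending only on $f$ and $\nu$, such that for
$y\le3y_0$ and $E(y)\le\ell\le1$,
\[
\langle\log|X(x+iy)|\rangle_I=C_F+O(\Delta^{\delta_2}),\qquad\Delta=E(y)/\ell .
\]
\end{proposition}

\begin{proof}
Let $0<\eps\le\frac12$, and put $\eta=\eps^{2/k}$ and $R=\eps^{-4}$. Fix a smooth function
$\sigma\colon\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

\emph{Step 1: smoothing the logarithm.} Put $\Lambda_\eps(\zeta)=\frac12\log(|\zeta|^2+\eps^2)$. Then
\[
0\le\Lambda_\eps(\zeta)-\log|\zeta|\le\eps/2+\log^+(\sqrt\eps/|\zeta|).
\]
By \eqref{logtail}, for some $\kappa\in(0,1]$,
\begin{equation}\label{st1}
\langle\log|X|\rangle_I=\langle\Lambda_\eps(X)\rangle_I+O(\eps^\kappa+\Delta).
\end{equation}

\emph{Step 2: smoothing the coefficients.} Let $\varphi(t)=\sigma(t/\eta)\,t^\nu e^{-2\pi t^2}$ for
$t>0$, and $\varphi(t)=0$ for $t\le0$. This is a Schwartz function, and each of its Schwartz seminorms
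is bounded by a constant times a power of $1/\eta$. Put
\[
\widetilde X=y^{1/4}\sum_{m}f(m)\,\varphi(m\sqrt y)\,\e(m^2x).
\]
It differs from $y^{k/2}F(x+iy)$ only in the terms with $m\le2\eta/\sqrt y$.

The Montgomery--Vaughan mean value theorem \cite{MV}, for the frequencies $m^2$, states that
\[
\Bigl\langle\Bigl|\sum_{m\ge1}c_m\e(m^2x)\Bigr|^2\Bigr\rangle_I\ll\sum_{m\ge1}|c_m|^2\Bigl(1+\frac1{\ell m}\Bigr).
\]
The sum $y^k\sum_mm^{2\nu-1}e^{-4\pi m^2y}$ is $O(y^{1/2})$, $O(y^{1/2}\log(1/y))$ or $O(y^k)$ according
as $\nu>0$, $\nu=0$ or $\nu<0$. In each case it is $O(E(y))$. Also $y^k|z|^2\ll E(y)$. Hence
\[
\langle|\widetilde X|^2\rangle_I\ll1,\qquad\langle|X-\widetilde X|^2\rangle_I\ll\eta^{2k}+\Delta .
\]
Since $\Lambda_\eps$ is $\eps^{-1}$-Lipschitz,
\begin{equation}\label{st2}
\langle\Lambda_\eps(X)\rangle_I=\langle\Lambda_\eps(\widetilde X)\rangle_I+O(\eps+\eps^{-1}\Delta^{1/2}).
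\end{equation}

\emph{Step 3: automorphy.} We recall standard facts about the Weil representation $\varpi$ of the
metaplectic double cover of $G$ on the Schwartz space; see \cite[\S1]{Sh} and \cite{M}. Up to
unimodular constants, $n_x$ acts as multiplication by $e^{\pi ixt^2}$, the element $a_y$ acts by
$\varphi(t)\mapsto y^{1/4}\varphi(t\sqrt y)$, and
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts as the Fourier transform. The Lie
algebra acts by linear combinations of $t^2$, $\partial_t^2$ and $t\partial_t+\frac12$. Put
\[
\Theta_{f,\varphi}(g)=M^{-1/4}\sum_{m\in\Z}f(m)\,(\varpi(g)\varphi)(m/\sqrt M).
\]
Since $M$ is even, Poisson summation gives $\Theta_{f,\varphi}(\gamma g)=\Theta_{f_\gamma,\varphi}(g)$ for
$\gamma$ above $\SL_2(\Z)$. Here $f\mapsto f_\gamma$ is the finite Weil representation on functions on
$\Z/M\Z$. It is unitary, and it is scalar above a congruence subgroup $\Gamma$ depending only on $M$.
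Thus $|\Theta_{f,\varphi}|^2$ is a smooth function on $\Gamma\backslash G$, and
\[
|\widetilde X|=|\Theta_{f,\varphi}(n_{2Mx}a_{My})|.
\]

Write $g=\gamma n_ua_{\hgt(g)}g_0$ with $\gamma\in\SL_2(\Z)$ and $g_0$ a rotation. The rotations act
equicontinuously on the Schwartz space. Hence $\Theta_{f,\varphi}(g)$ and each of its left-invariant
derivatives is bounded by $\hgt(g)^{1/4}$ times a continuous Schwartz seminorm of $\varphi$. The
function $\sigma_R=\sigma(\hgt/R)$ is smooth, with $\|\sigma_R\|_s\ll1$ and $\int\sigma_R\ll1/R$. It
follows that
\[
\Psi_\eps=(1-\sigma_R)\,\Lambda_\eps(\Theta_{f,\varphi})\quad\text{satisfies}\quad\|\Psi_\eps\|_s\ll\eps^{-A}.
\]

Apply Lemma~\ref{equi} to $\Psi_\eps$ and to $\sigma_R$, after dividing $2MI$ into $2M$ intervals of
length $\ell$. Note that $y/\ell^2\le\Delta^2$ and $\Lambda_\eps(\zeta)\ll\eps^{-1}+|\zeta|$. By the
Cauchy--Schwarz inequality, the part removed by the cutoff has average
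$O(\eps^{-1}(R^{-1}+\Delta^{2\delta_0})^{1/2})$. With $C(\eps)=\int\Psi_\eps$ we get
\begin{equation}\label{st3}
\langle\Lambda_\eps(\widetilde X)\rangle_I=C(\eps)+O(\eps+\eps^{-A}\Delta^{\delta_0}).
\end{equation}

\emph{Step 4: conclusion.} Put $\delta_1=\min(\delta_0,\frac12)$. By \eqref{st1}--\eqref{st3},
\[
\langle\log|X|\rangle_I=C(\eps)+O(\eps^\kappa+\eps^{-A}\Delta^{\delta_1}),
\]
where $C(\eps)$ does not depend on $y$, $I$ or $z$. Compare two values $\eps,\eps'$ and let $y\to0$ with
$I$ fixed. This gives $C(\eps)-C(\eps')\ll\eps^\kappa+\eps'^\kappa$. So $C(\eps)=C_F+O(\eps^\kappa)$ for
some $C_F\in\R$. Finally choose $\eps=\frac12\Delta^{\delta_1/(A+\kappa)}$.
\end{proof}

\section{Counting the zeros}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $U=\log|X|-C_F$. For $y\le3y_0$ and every interval $I'$ of length $\ell'\le3$,
\begin{equation}\label{allint}
\int_{I'}U(x+iy)\,dx\ll\ell'^{\,1-\delta_2}E(y)^{\delta_2}+E(y).
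\end{equation}
For $E(y)\le\ell'\le1$ this is Proposition~\ref{mean}. A longer interval can be subdivided. A shorter
one is the difference of intervals of lengths $E(y)+\ell'$ and $E(y)$.

The distributional Laplacian of $\log|F-z|$ is $2\pi$ times the counting measure of the solutions of
$F=z$. Hence, for $W\in C_c^\infty(\HH)$ and $\tau=x+it$,
\begin{equation}\label{green}
\sum_{F(\tau)=z}W(\tau)=\frac k{4\pi}\iint W\,\frac{dx\,dt}{t^2}+\frac1{2\pi}\iint U\,\nabla^2W\,dx\,dt .
\end{equation}

Let $y\le y_0$ and $E(y)\le\ell\le1$. Put $\Delta=E(y)/\ell$, $\delta=\delta_2/3$ and
$\eta=\Delta^\delta/10$. Bound the indicator function of the box $I\times[y,2y)$ above and below by
smooth products $W=\psi_1(x)\psi_2(t)$, whose factors pass from $0$ to $1$ over distances $\eta\ell$ and
$\eta y$ respectively. We may arrange that
\[
\|\psi_1'\|_{L^1}\ll1,\quad\|\psi_1'''\|_{L^1}\ll(\eta\ell)^{-2},\quad
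\|\psi_2\|_{L^1}\ll y,\quad\|\psi_2''\|_{L^1}\ll(\eta y)^{-1}.
\]
The first term on the right of \eqref{green} is then $k\ell/(8\pi y)+O(\eta\ell/y)$. In the second,
integrate by parts once in $x$ and use \eqref{allint} to bound the primitive of $U$. Since $y\le\ell$,
this term is
\[
\ll\ell\Delta^{\delta_2}\Bigl(\frac{y}{(\eta\ell)^2}+\frac1{\eta y}\Bigr)
\ll\frac\ell y\,\frac{\Delta^{3\delta}}{\eta^2}\ll\frac\ell y\,\Delta^\delta .
\]
So the number of solutions in the box is
\begin{equation}\label{box}
\frac{k\ell}{8\pi y}+O\Bigl(\frac{\ell^{1-\delta}E(y)^\delta+E(y)}{y}\Bigr).
\end{equation}
This also holds for $\ell<E(y)$. Indeed, enlarging $I$ to length $E(y)$ shows that the count is then
$O(E(y)/y)$, and so is the main term.

Sum \eqref{box} over the heights $2^jy\le y_0$, $j\ge0$. Since $E(2^jy)\le2^{j/2}E(y)$, the errors are
dominated by geometric series. The main terms add up to $k\ell/(4\pi y)+O(1)$. There are $O(1)$
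solutions with $\re\tau\in I$ and $\im\tau\ge y_0$, because $F$ is a nonconstant holomorphic function of
$\e(\tau)$ in the unit disc. Finally $1\ll E(y)/y$ for $y\le\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{disc}]
Let $g$ be one of the series in the statement. Then $\e(\tau)g(\e(Q\tau))=F(\tau)$, where $(f,\nu,Q)$ is
\[
\bigl(\bigl(\tfrac8\cdot\bigr),\,2n+1,\,8\bigr),\qquad
\bigl(\bigl(\tfrac{-4}\cdot\bigr),\,0,\,8\bigr),\qquad
\bigl(\bigl(\tfrac{12}\cdot\bigr),\,1,\,24\bigr)
\]
respectively. In each case $f^*=2f$, so $F$ is false, and $g(0)=1$. A sector of $0<|q|\le r$ with
angle $\theta$ corresponds to $\ell=\theta/(2\pi Q)$ and $y=\log(1/r)/(2\pi Q)$. By
Theorem~\ref{main}, the number of zeros in it is
\[
\frac\theta{2\pi}\cdot\frac{k}{2\log(1/r)}+O\bigl((1-r)^{-1+\delta/3}\bigr).\qedhere
\]
\end{proof}

\section{Explicit zeros and optimality}

\begin{proof}[Proof of Theorem~\ref{sharp}]
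Here $f=\bigl(\frac8\cdot\bigr)$, $M=8$, $\nu=2n+1$ and $k=2n+\frac32$. Evaluating the Gauss sum gives
$b_{0,1}=f/\sqrt8$. Apply Theorem~\ref{transf} with $\mu=\nu$ and $a/c=0/1$, so that $Z_\nu=0$. Letting
$w\to0$ along the imaginary axis shows that $B_\nu(b_{0,1})$ is the radial limit of $N_n$ at $q=1$. This
limit is $(-1)^{n+1}S_{2n+1}$ by \cite[Theorem 5.3]{R}.

Put $w=1/(256s)$ with $\re s>0$ and $\im s\to-\infty$. Then $w\to0$ and $Y=-256\im s\to\infty$, so
$w\in\Omega$ eventually. The term $r=1$ dominates $A_\nu(h)$, and we obtain
\[
F(w)=(-1)^{n+1}S_{2n+1}+o(1)+e^{i\pi/4}(16s)^k\,\e(-s)\,(1+o(1)).
\]
Substitute
\[
s=p+\frac n2+\frac18-\frac i{2\pi}\log\frac{(16p)^k}{S_{2n+1}}+\zeta .
\]
As $p\to\infty$, $F(w)$ tends to $(-1)^nS_{2n+1}(\e(-\zeta)-1)$, locally uniformly in $\zeta\in\C$. By
Hurwitz's theorem $F$ has a simple zero $w_p=1/(256s_p)$ with $\zeta=o(1)$. Since $q=\e(8w)$, this
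proves the first assertion.

These zeros are distinct for large $p$, and
\[
\re w_p\sim\frac1{256p},\qquad\im w_p\sim\frac{k\log p}{512\pi p^2}.
\]
Let $c_3>0$ be small. For small $y$, each $p$ with $y^{-1/2}\le p\le c_3\sqrt{\log(1/y)/y}$ gives a
zero with $0<\re w_p\le\sqrt y$ and $\im w_p\ge y$. Hence $\N_0((0,\sqrt y\,],y)\gg E(y)/y$.

Suppose that the asymptotic formula held uniformly for $AE(y)\le\ell\le1$. Apply it to the intervals
$(0,\sqrt y+AE(y)]$ and $(\sqrt y,\sqrt y+AE(y)]$, and subtract. This gives
$\N_0((0,\sqrt y\,],y)=O(y^{-1/2})+o(E(y)/y)=o(E(y)/y)$, a contradiction.
\end{proof}

\end{document}
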